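\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On cyclotomic polynomials of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $K$ such that every odd prime is the least prime factor of infinitely many $n=p_1p_2p_3p_4p_5$ for which the height of the cyclotomic polynomial $\Phi_n$ is at most $K$. The primes $p_i$ may grow as fast as we wish. Such families were known only up to order four. In the opposite direction, we prove that if the order is large, then congruences with bounded coefficients between the prime factors of $n$ force the height to be $\gg p_1$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n=p_1p_2\ldots p_\omega$, where $p_1<p_2<\ldots<p_\omega$ are odd primes. The number $\omega$ is the order of the cyclotomic polynomial $\Phi_n$, and the largest absolute value $A_n$ of its coefficients is its height. If $A_n=1$, then $\Phi_n$ is called flat.

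It is well understood how large the height of a polynomial of given order can be. P.T.~Bateman, C.~Pomerance and R.C.~Vaughan \cite{BPV} bounded it by $M_n=\prod_{i\le\omega-2}p_i^{2^{\omega-1-i}-1}$. B.~Bzd\c{e}ga \cite{Bz} showed that this bound is attained up to a factor depending only on $\omega$. For any function $h$, his examples can be chosen $h$-\emph{growing}, which means that $p_i\ge h(p_1\ldots p_{i-1})$ for all $i$.

Much less is known about how small the height can be. Every $\Phi_n$ with $\omega\le2$ is flat. G.~Bachman \cite{Ba1} found flat polynomials of order three with any given $p_1$, and N.~Kaplan \cite{Ka1} showed that the congruence $p_3\equiv\pm1\pmod{p_1p_2}$ is sufficient for flatness. The first infinite flat family of order four is also due to Kaplan \cite{Ka2}. S.~Elder \cite{El} proved that $\Phi_{p_1p_2p_3p_4}$ is flat whenever
$$p_2\equiv-1\pmod{p_1},\quad p_3\equiv\pm1\pmod{p_1p_2},\quad p_4\equiv\pm1\pmod{p_1p_2p_3},$$
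and that one more congruence of the same kind never gives a flat polynomial of order five. Whether flat polynomials of every order exist is an old open problem, and no example with $\omega\ge5$ is known \cite{Ba2}.

One may ask for bounded height instead of height $1$. This is trivial to achieve if $p_1,\ldots,p_{\omega-2}$ stay fixed, since $A_n\le M_n$. The question is what happens when all the primes tend to infinity, as they can in the families of Bachman and Elder. As far as we know, it has not been answered for any $\omega\ge5$. Our main result answers it for $\omega=5$.

\begin{theorem}\label{T main}
There is an absolute constant $K$ with the following property. If $p,q,r,s,t$ are odd primes such that $r>2pq^2$, $s>pqr$ and
\begin{align*}
q&\equiv1\pmod p, & r&\equiv1\pmod{pq},\\
(2q-1)s&\equiv1\pmod{pqr}, & t&\equiv1\pmod{pqrs},
\end{align*}
then $A_{pqrst}\le K$.
\end{theorem}

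By Dirichlet's theorem we may start with any odd prime $p$ and take each of $q,r,s,t$ in turn as large as we like. So for every $h$ there are $h$-growing $n$ of order five with $A_n\le K$, while other $h$-growing $n$ of this order have $A_n\gg p_1^7p_2^3p_3$. The constant $K$ is effective, but we do not try to make it small, and we do not obtain flat polynomials.

The new feature of this family is that the congruence for $s$ has a coefficient which grows with $q$. Our second result limits what can be done with constant coefficients. We say that a set of primes is $B$-\emph{linked} if for any two of its elements $p<q$ there are integers $a,a'$ with $1\le|a|,|a'|\le B$ and $a'q\equiv a\pmod p$. The primes in Elder's families are $1$-linked.

\begin{theorem}\label{T linked}
There is an absolute constant $\omega_0$ with the following property. Suppose that $p_1>2^{\omega+2}$ and that some $\omega_0$ prime factors of $n$ form a $B$-linked set with the least element $P$. Then $A_n\ge cP$, where $c>0$ depends only on $\omega$ and $B$.
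\end{theorem}

Thus for $\omega\ge\omega_0$ no system of congruences $p_j\equiv c_{ij}\pmod{p_i}$, $i<j$, with fixed nonzero rationals $c_{ij}$ keeps the height bounded as $p_1\to\infty$. Nothing is assumed here about the relative sizes of the primes.

As a counterpart of the Beiter constants of \cite{Bz}, let us put
$$B^-_\omega=\liminf_{p_1\to\infty}A_{p_1\ldots p_\omega}.$$
The results quoted above give $B^-_\omega=1$ for $\omega\le4$, and Theorem \ref{T main} gives $B^-_5<\infty$. We were not able to remove the congruence hypothesis from Theorem \ref{T linked} and still obtain unbounded heights, so the following remains open.

\begin{conjecture}
We have $B^-_\omega=\infty$ for all sufficiently large $\omega$.
\end{conjecture}

\section{Preliminaries and binary case}

For a polynomial $F$ we denote by $H(F)$ its height and by $[F]_j$ the sum of its terms of degree at most $j$. We put $G_k(z)=(1-z^k)/(1-z)$, and for $N>1$
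$$\Phi_N(z)=\sum_{i\ge0}a_N(i)z^i,\qquad \frac1{\Phi_N(z)}=\frac{C_N(z)}{1-z^N}=\sum_{i\ge0}c_N(i)z^i.$$
Here $C_N$ is a polynomial of degree less than $N$, so the sequence $c_N$ has period $N$. For a Laurent polynomial $F$ let $\|F\|_N$ be the height of its reduction modulo $z^N-1$. The \emph{remainder} of $F$ modulo $\Phi_N$ is the polynomial of degree less than $\varphi(N)$ which is congruent to $F$. Until the end of Section 4 all implied constants are absolute.

Let $p$ and $q\equiv1\pmod p$ be odd primes, so that $q>2p$. Put
$$m=pq,\qquad f=\Phi_m,\qquad C=C_m=G_p(z)(1-z^q),\qquad b=2q-1.$$
Since $b\equiv1\pmod p$ and $b\equiv-1\pmod q$, we have $b^2\equiv1$ and $bq\equiv q\pmod m$.

By a \emph{line} of difference $d\in\{\pm1,\pm b\}$ we mean a set $\{v+d\kappa:0\le\kappa<p\}\subset\Z/m\Z$. For $0<\kappa<p$ the distance from $b\kappa=2\kappa q-\kappa$ to the nearest multiple of $m$ is at least $q-\kappa>q/2$. This gives the property for which $b$ was chosen:
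\begin{equation}\label{E spread}
\text{a line of difference $\pm b$ has $O(1)$ points in any arc of length $O(q)$.}
\end{equation}

For $v\in\Z/m\Z$ let $F_v$ be the coefficient of $z^v$ in the reduction of $F$ modulo $z^m-1$. Let $|F|_*$ be the maximum of $\sum_{v\in\Lambda}|F_v|$ over all lines $\Lambda$. It does not change when $F$ is multiplied by a power of $z$.

\begin{lemma}\label{L f}
We have $H(f)=1$ and $|[f]_j|_*\le3$ for all $j$.
\end{lemma}

\begin{proof}
We use the classical description of $f$ by the semigroup generated by $p$ and $q$ (see \cite{Mo2}). The coefficient of $z^v$ in $f(z)/(1-z)=G_p(z^q)/(1-z^p)$ is $1$ if $v\ge iq$, where $i\in[0,p)$ is the residue of $v$ modulo $p$, and it is $0$ otherwise. So $f$ is flat. Moreover, if $i\ne0$ and $a_m(v)\ne0$, then $(i-1)q<v<iq$, and the least nonnegative residue $v-(i-1)q$ of $v$ modulo $q$ is congruent to $1$ modulo $p$.

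A line contains one multiple of $p$. Modulo $q$ it consists of $p$ consecutive classes, and at most two of them have the least nonnegative residue congruent to $1$ modulo $p$.
\end{proof}

\begin{lemma}\label{L R}
Let $R$ be the remainder of $F=z^i[f]_j$ modulo $f$, where $i\in\Z$. Then $H(R)\le14$ and $|(1-z^q)R|_*\le18$.
\end{lemma}

\begin{proof}
The Laurent polynomial $\psi=(1-z^q)(R-F)$ is a multiple of $(1-z^q)f=(1-z)G_q(z^p)$. Hence $\psi_v$ depends only on $v$ modulo $p$, and its sum over a period is zero. The degree of $(1-z^q)R$ is at most $m-p$, so $\psi_v=F_{v-q}-F_v$ for the $p-1$ values $m-p<v<m$. By Lemma \ref{L f} the sum of $|\psi_v|$ over these values is at most $6$, so over a period it is at most $12$. A line is a complete residue system modulo $p$, and therefore $|(1-z^q)R|_*\le6+12$.

We have $R_w=0$ on the arc $\varphi(m)\le w<m$, which is longer than $q$. So every $v\in\Z/m\Z$ equals $w+kq$ with $R_w=0$ and $0\le k<p$. Then $R_v=F_v-F_w+\sum_{\nu=1}^k\psi_{w+\nu q}$, which gives $|R_v|\le2+12$.
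\end{proof}

\begin{lemma}\label{L binary}
Let $R$ be the remainder of a power of $z$ modulo $f$ and let $u=z^k[R]_J$. Then $\|[f]_j(z)\,C(z)\,u(z^b)\|_m\ll1$ for all $j\ge0$.
\end{lemma}

\begin{proof}
The polynomial $(1-z^q)[R]_J$ agrees with $(1-z^q)R$ up to degree $J$ and has no terms of degree above $J+q$. Let $D=(1-z^q)u$. By Lemma \ref{L R} and \eqref{E spread}, the sum of $|D_v|$ over a line of difference $\pm b$ is $O(1)$.

Since $fG_p=G_p(z^q)$, we have $[f]_jG_p=[G_p(z^q)]_j+E$, where $E$ has terms only in degrees between $j+1$ and $j+p-1$. By Lemma \ref{L f}, $H(E)\le3$. Also $(1-z^q)[G_p(z^q)]_j=1-z^{iq}$ for some $i$. Using $bq\equiv q\pmod m$ we obtain
$$[f]_j(z)\,C(z)\,u(z^b)\equiv(1-z^{iq})u(z^b)+E(z)D(z^b)\pmod{z^m-1}.$$
The first summand has bounded coefficients. The coefficient of $z^w$ in the second one is $\sum_vE_vD_{b(w-v)}$, where the indices $b(w-v)$ lie on a line of difference $-b$.
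\end{proof}

\section{Truncations of $\Phi_n$}

For odd squarefree $N>1$ and a positive integer $\sigma$ let
$$T_N(\sigma)=\max_{j,l\ge0}\big\|[\Phi_N]_j(z)\,[\Phi_N]_l(z^\sigma)\,C_N(z)\big\|_N.$$
In this section we prove the following inequality, which removes the two largest primes from the problem.

\begin{theorem}\label{T reduction}
If $s>N$ and $t\equiv1\pmod{Ns}$ are primes, then
$$A_{Nst}\le(1+H(C_N))\,T_N(s).$$
\end{theorem}

Let $\ell\equiv1\pmod N$ be a prime, $J\ge0$ and $0\le k<\ell$. From $\Phi_{N\ell}(z)=\Phi_N(z^\ell)/\Phi_N(z)$ we get
\begin{equation}\label{E coefficient}
a_{N\ell}(J\ell+k)=\sum_{i=0}^Ja_N(i)c_N(J+k-i).
\end{equation}
Formulas of this kind underlie Kaplan's papers \cite{Ka1,Ka2}. The idea of studying $\Phi_{N\ell}$ through remainders modulo $\Phi_N$, which we follow in the next two lemmas, was developed by Elder \cite{El}.

\begin{lemma}\label{L remainder}
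The remainder $R$ of a Laurent polynomial $F$ modulo $\Phi_N$ satisfies $H(R)\le\max_j\|[\Phi_N]_jFC_N\|_N$.
\end{lemma}

\begin{proof}
The polynomial $RC_N$ is the reduction of $FC_N$ modulo $z^N-1$. Let $g(i)$ be its coefficients, extended periodically. Then $R/\Phi_N=\sum_{i\ge0}g(i)z^i$, so the coefficient of $z^j$ in $R$ is $\sum_{i\le j}a_N(i)g(j-i)$. This is a coefficient of the reduction of $[\Phi_N]_jFC_N$.
\end{proof}

\begin{lemma}\label{L cut}
Let $\ell>N$ be a prime, $L\ge1$ and $j=\lfloor(L-1)/\ell\rfloor$. Then
$$[\Phi_{N\ell}]_{L-1}(z)\,C_{N\ell}(z)=\big([\Phi_N]_j(z^\ell)-z^LR(z)\big)C_N(z^\ell),$$
where $R$ is the remainder of $z^{-L}[\Phi_N]_j(z^\ell)$ modulo $\Phi_N$.
\end{lemma}

\begin{proof}
The product $\Phi_N[\Phi_{N\ell}]_{L-1}$ agrees with $\Phi_N(z^\ell)$ below degree $L$, and its degree is less than $L+\varphi(N)$. So it equals $[\Phi_N]_j(z^\ell)-z^LR$ with $\deg R<\varphi(N)$. Its divisibility by $\Phi_N$ determines $R$. It remains to use the identity $C_{N\ell}(z)=\Phi_N(z)C_N(z^\ell)$, which is immediate from the definition (cf.~\cite{Mo1}).
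\end{proof}

\begin{proof}[Proof of Theorem \ref{T reduction}]
By \eqref{E coefficient} we have $A_{Nst}\le\max_L\|[\Phi_{Ns}]_{L-1}C_{Ns}\|_{Ns}$. We apply Lemma \ref{L cut} with $\ell=s$. For the first of the two resulting terms
$$\|[\Phi_N]_j(z^s)C_N(z^s)\|_{Ns}=\|[\Phi_N]_jC_N\|_N\le T_N(s).$$
As $\deg R<s$, the polynomial $R(z)C_N(z^s)$ has degree less than $Ns$ and height $H(R)H(C_N)$. Finally $H(R)\le T_N(s)$ by Lemma \ref{L remainder}.
\end{proof}

\section{Proof of main result}

Let the primes be as in Theorem \ref{T main} and put $N=mr$. Then $C_N(z)=f(z)C(z^r)$ is flat, so by Theorem \ref{T reduction} it is enough to show that $T_N(s)\ll1$.

For $k\ge0$ and $-1\le J<\varphi(m)$ let
$$u_{k,J}(z)=\sum_{\nu=0}^Jz^{\nu+k}\sum_{i=0}^\nu a_m(i)c_m(\nu+k-i),\qquad V_{k,J}(z)=C(z)u_{k,J}(z^b).$$
We consider them modulo $z^m-1$, so they depend only on the class of $k$ modulo $m$. For $0\le k<m$ the sum defining $u_{k,J}$, taken over all $\nu\ge0$, equals
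$$f(z)\sum_{i\ge k}c_m(i)z^i=1-f\,[C]_{k-1},$$
which is $z^k$ times the remainder of $z^{-k}$ modulo $f$. Hence
\begin{equation}\label{E u}
u_{k,J}=\big[1-f\,[C]_{k-1}\big]_{J+k},
\end{equation}
and Lemma \ref{L binary} gives
\begin{equation}\label{E V}
\|[f]_jV_{k,J}\|_m\ll1,\qquad\text{in particular}\qquad\|V_{k,J}\|_m\ll1.
\end{equation}

\begin{lemma}\label{L split}
For $0\le k<m$ we have $V_{k,J}\equiv V^{(1)}_{k,J}+V^{(2)}_{k,J}+V^{(3)}_{k,J}\pmod{z^m-1}$, where
\begin{enumerate}
\item $V^{(1)}_{\kappa,J}=V_{\kappa,J}$ and $V^{(1)}_{q+\kappa,J}=-z^qV_{\kappa,J}$ for $0\le\kappa<p$;
\item $V^{(2)}_{k,J}=G_p(z)(z^{iq}-z^{i'q})$ for $p\le k<p+q$, with some $i,i'\in\{1,2,p,\lfloor(J+k)/q\rfloor+1\}$;
\item $V^{(3)}_{k,J}=C$ for $k\ge\max(p+q,m-J)$;
\end{enumerate}
and each of the three terms is zero for all other $k$.
\end{lemma}

\begin{proof}
For $k<p$ there is nothing to prove. We use \eqref{E u} and put $\lambda=\min(p-1,\lfloor(J+k)/q\rfloor)$. If $p\le k<q$, then $[C]_{k-1}=G_p$, so $u_{k,J}=-\sum_{1\le i\le\lambda}z^{iq}$. If $k=q+\kappa$ with $0\le\kappa<p$, then $[C]_{k-1}=G_p-z^qG_\kappa$ and
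$$1-f\,[C]_{k-1}=-z^q(1-fG_\kappa)+1+z^q-G_p(z^q),$$
so $u_{k,J}=-z^qu_{\kappa,J}-\sum_{2\le i\le\lambda}z^{iq}$. The substitution $z\mapsto z^b$ fixes $z^q$, and both sums telescope after multiplication by $C=G_p(z)(1-z^q)$. If $k\ge p+q$, then $[C]_{k-1}=C$ and $u_{k,J}=[z^m]_{J+k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T main}]
We estimate $\|[\Phi_N]_{L-1}(z)\,C_N(z)\,[\Phi_N]_l(z^s)\|_N$, where we may assume that $0\le l\le\varphi(N)$. Let us identify $\Z[z]/(z^N-1)$ with $\Z[x,y]/(x^m-1,y^r-1)$ by $z=xy$. This only relabels the coefficients. Since $r\equiv1$ and $s\equiv b\pmod m$, we have $z^r=x$ and $z^s=x^by^s$.

By Lemma \ref{L cut} and by \eqref{E coefficient}
\begin{align*}
[\Phi_N]_{L-1}(z)\,C_N(z)&=\big([f]_j(x)-z^LR(xy)\big)C(x),\\
[\Phi_N]_l(z^s)&=\sum_{0\le k<r}y^{sk}u_{k,J(k)}(x^b),\qquad J(k)=\left\lfloor\frac{l-k}r\right\rfloor.
\end{align*}
Here $R$ is the remainder of $z^{-L}[f]_j$ modulo $f$, because $z^r\equiv z$ modulo $f$. So Lemma \ref{L R} applies to it. The product of the two expressions is
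$$\sum_{0\le k<r}y^{sk}[f]_j(x)V_{k,J(k)}(x)-z^LR(xy)\sum_{0\le k<r}y^{sk}V_{k,J(k)}(x).$$
The powers $y^{sk}$ are distinct, so the first sum has bounded coefficients by \eqref{E V}.

In the second term we drop the factor $z^L$ and take the coefficient of a fixed power $y^\nu$. As $bs\equiv1\pmod r$, it equals
$$Y(x)=\sum_{0\le v<m}R_vx^vV_{k(v),J(k(v))}(x),$$
where $k(v)\in[0,r)$ is the residue of $b(\nu-v)$ modulo $r$. Put $k_0=k(0)$ and $J_0=\lfloor l/r\rfloor$. Since $bm<r$, we have $k(v)=k_0-bv+\epsilon(v)r$ with a nondecreasing function $\epsilon(v)\in\{0,1\}$. Thus
$$k(v)\equiv k_0-bv+\epsilon(v)\pmod m,\qquad J(k(v))\in\{J_0-1,J_0\}.$$
The function $J(k)$ is monotone, so $[0,m)$ splits into at most four intervals on which $\epsilon(v)$ and $J(k(v))$ are constant. From now on we identify $[0,m)$ with $\Z/m\Z$. We write $Y=Y^{(1)}+Y^{(2)}+Y^{(3)}$ according to Lemma \ref{L split} and bound each part.

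Let $I$ be one of the four intervals and let $\epsilon,J$ be the values taken on it. Put $v_\kappa=b(k_0+\epsilon-\kappa)$ for $0\le\kappa<p$. For $v\in I$ we have $k(v)\equiv\kappa\pmod m$ exactly when $v=v_\kappa$, and $k(v)\equiv q+\kappa\pmod m$ exactly when $v=v_\kappa-q$. So the contribution of $I$ to $Y^{(1)}$ is
$$\sum_{0\le\kappa<p}\big(R_{v_\kappa}1_I(v_\kappa)-R_{v_\kappa-q}1_I(v_\kappa-q)\big)x^{v_\kappa}V_{\kappa,J}(x).$$
The points $v_\kappa$ form a line of difference $-b$. By \eqref{E spread}, $1_I(v_\kappa)\ne1_I(v_\kappa-q)$ for only $O(1)$ values of $\kappa$. By Lemma \ref{L R} the absolute values of the numbers in brackets therefore add up to $O(1)$, and \eqref{E V} gives $\|Y^{(1)}\|_m\ll1$.

The exponents $i,i'$ occurring in $Y^{(2)}$ take $O(1)$ values. So only the $v$ from $O(1)$ lines of difference $1$ can contribute to a given coefficient of $Y^{(2)}$. When $v$ runs over such a line, $k_0-bv$ runs over a line of difference $-b$. By \eqref{E spread}, the residue of $k(v)$ modulo $m$ lies in $[p,p+q)$ for only $O(1)$ of these $v$. Hence $\|Y^{(2)}\|_m\ll1$.

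Finally, write $V^{(3)}_{k(v),J(k(v))}=\chi(v)C$ with $\chi(v)\in\{0,1\}$. The coefficient of $x^w$ in $Y^{(3)}$ is
$$\sum_{w-p<v\le w}\big(R_v\chi(v)-R_{v-q}\chi(v-q)\big).$$
Replacing $v$ by $v-q$ increases $k_0-bv$ by $q$ modulo $m$. So $\chi(v)=\chi(v-q)$ unless $k_0-bv$ lies within distance $q+2$ of $0$ or of $\max(p+q,m-J_0)$ in $\Z/m\Z$. By \eqref{E spread} this happens for $O(1)$ terms of the sum. By Lemma \ref{L R} each of them is bounded, and the remaining terms contribute at most $18$. Hence $\|Y^{(3)}\|_m\ll1$, and $T_N(s)\ll1$ follows.
\end{proof}

\section{Higher orders}

In this section we prove Theorem \ref{T linked}. The usual inequality $A_n\ge|\Phi_n(z)|/n$ for $|z|=1$, used in \cite{BPV,Bz}, takes into account one point of the circle. We need a version for sets of points, which we obtain with Fej\'er kernels. For an integer $u$ and odd $d\ge1$ let
$$\theta_d(u)=\frac{1+\operatorname{dist}(u,d\Z)}d\in(0,1].$$

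\begin{lemma}\label{L set}
Let $p_1>2^{\omega+2}$, $m\mid n$ and $\emptyset\ne U\subset\Z/m\Z$. Suppose that $\theta_d/Q\le\theta_d(u)\le Q\theta_d$ for all $d\mid m$ and $u\in U$. Then
$$A_n\gg_{\omega,Q}\frac{|U|}m\prod_{d\mid m}\theta_d^{\mu(d)}.$$
\end{lemma}

\begin{proof}
Take representatives of $U$ in $[0,m)$ and consider the numbers $x=(u+\xi+m\nu)/n$ with $u\in U$, $\frac14\le\xi\le\frac34$ and an integer $0\le\nu<n/m$. Let $\delta_d(x)=\operatorname{dist}(nx/d,\Z)$. For $d\mid m$ we have $\delta_d(x)\asymp\theta_d(u)$.

Now let $d\mid n$ and $d\nmid m$. As $\nu$ varies, $nx/d$ is equidistributed modulo $1$ on a coset of a finite group of order at least $p_1$. So $\delta_d(x)<2^{-\omega-4}$ for a proportion at most $2^{-\omega-3}+1/p_1<2^{-\omega-1}$ of the values of $\nu$. We discard these $x$ for all such $d$ and put $\theta_d=1$. We are left with a set $X\subset[0,1)$ of measure at least $|U|/(4m)$ on which $\theta_d/Q'\le\delta_d(x)\le Q'\theta_d$ for all $d\mid n$, with $Q'$ depending only on $\omega$ and $Q$.

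Put $z=e^{2\pi ix}$, $w_d=z^{n/d}$ and $L_d=\max(1,\lfloor1/(2Q'\theta_d)\rfloor)\asymp1/\theta_d$. Let $F_d=|G_{L_d}(w_d)|^2/L_d$. The absolute values of the coefficients of the trigonometric polynomial
$$W_d=(1-w_d)F_d=(1-w_d^{L_d})\,\overline{G_{L_d}(w_d)}/L_d$$
add up to at most $2$. Since $\Phi_n(z)=\prod_{d\mid n}(1-w_d)^{\mu(d)}$, we have
$$\Phi_n(z)\prod_{\mu(d)=-1}W_d\prod_{\mu(d)=1}\overline{W_d}=\prod_{\mu(d)=-1}F_d\prod_{\mu(d)=1}|1-w_d|^2F_d,$$
where $d$ runs over the divisors of $n$. The integral of the left side over $[0,1)$ is at most $2^{2^\omega}A_n$. The right side is nonnegative. On $X$ we have $L_d\delta_d(x)\le\frac12$, so $F_d\gg1/\theta_d$ and $|1-w_d|^2F_d\gg\theta_d$. Integrating over $X$ proves the lemma.
\end{proof}

In the next three lemmas $p_1>2^{\omega+2}$, all the primes mentioned divide $n$, and implied constants may depend on $\omega$ and $B$. As $A_n\ge1$, we may assume that these primes are large in terms of $\omega$ and $B$.

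We will use the following observation. If $u/d$ runs modulo $1$ through an arithmetic progression with small difference and total length $\gg1$, then the proportion of terms with $\theta_d(u)<\eta$ is $O(\eta)+o(1)$. So, after discarding at most half of $U$, we may take $\theta_d=1$ for all $d$ of this kind at once.

\begin{lemma}\label{L cluster}
If $\ell_1<\ldots<\ell_8\le\ell_1^{4/3}$ are primes, then $A_n\gg\ell_1$.
\end{lemma}

\begin{proof}
Let $m=\ell_1\ldots\ell_8$ and $T=\ell_1^2$, and let $u$ run over $[m/T,2m/T]$. Then $\theta_m(u)\asymp1/T$ and $\theta_{m/\ell_i}(u)\asymp\ell_i/T$. All other divisors of $m$ are at most $m/T$, so for them we may take $\theta_d=1$. By Lemma \ref{L set}, $A_n\gg T^6/m\ge\ell_1^{4/3}$.
\end{proof}

For primes $p<q$ of the linked set we fix a fraction $c_{p,q}=a/a'$ as in the definition, so that $q\equiv c_{p,q}\pmod p$. We may assume that $B$ is an integer, and we put $D=B!$. Let us call a triple $p<q<r$ \emph{coherent} if $c_{p,r}=c_{q,r}$. We call an increasing sequence \emph{separated} if each term exceeds the $120$th power of the previous one.

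\begin{lemma}\label{L coherent}
If $p<q<r<s<t$ are linked and separated, and all their triples are coherent, then $A_n\gg p$.
\end{lemma}

\begin{proof}
Put $\alpha=c_{p,s}$ and $\beta=c_{p,t}$. Then $s\equiv\alpha\pmod{pqr}$ and $t\equiv\beta\pmod{pqrs}$. The integer $w=D^2(1-q/c_{p,q})$ is divisible by $D$ and by $p$, it is congruent to $D^2$ modulo $q$, and $|w|\asymp q$. Let $\Gamma$ be large in terms of $B$ and let $v_1,v_2,v_3$ run over the multiples of $D$ in the intervals
$$[r,2r],\qquad[\Gamma qr,2\Gamma qr],\qquad[\Gamma qrs,2\Gamma qrs],$$
respectively. Put
$$X=v_1+rw,\qquad Y=v_2+sX,\qquad u=v_3+t(Y-v_3)/\beta.$$
Then $u\equiv Y\pmod{pqrs}$ and $Y\equiv v_2+\alpha X\pmod{pqr}$. The class of $u$ modulo $m=pqrst$ determines $v_3$, $v_2$ and $v_1$ in turn, so we obtain $\asymp q^2r^3s$ classes. For seven divisors of $m$ the table gives a representative of $u$ modulo $d$ and the resulting order of magnitude of $\theta_d(u)$.
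$$\begin{array}{c|c|c}
d & \text{representative} & \theta_d\\ \hline
s & v_2 & qr/s\\
t & v_3 & qrs/t\\
pqr & v_2+\alpha X & 1/p\\
prs & v_2+sv_1 & 1/p\\
qrs & v_2+sv_1+D^2rs & 1/q\\
pqrs & Y & 1/p\\
pqrst & u & 1/p
\end{array}$$
For the other $d>1$ the observation allows us to take $\theta_d=1$. We vary $v_2$ if $d\mid pqr$, we vary $v_1$ if $d\in\{ps,qs,rs,pqs\}$, and we vary $v_3$ if $t\mid d$. By Lemma \ref{L set}
$$A_n\gg\frac{q^2r^3s}{pqrst}\cdot\frac s{qr}\cdot\frac t{qrs}\cdot p^2q=p,$$
as required.
\end{proof}

In the last case we use three small primes to cancel the three small factors in the numerator of a ternary polynomial.

\begin{lemma}\label{L incoherent}
If $\ell_1<\ell_2<\ell_3<p<q<r$ are linked and separated, and none of their triples is coherent, then $A_n\gg\ell_1$.
\end{lemma}

\begin{proof}
For integers $u_p,u_q,u_r$ divisible by $D^2$ let
$$u_{pq}=u_q+q\frac{u_p-u_q}{c_{p,q}},\quad u_{pr}=u_r+r\frac{u_p-u_r}{c_{p,r}},\quad u_{qr}=u_r+r\frac{u_q-u_r}{c_{q,r}},$$
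$$u_{pqr}=u_{qr}+\frac{qr}{c_{p,q}}\left(\frac{u_p-u_r}{c_{p,r}}-\frac{u_q-u_r}{c_{q,r}}\right).$$
These are integers, and $u_{pqr}\equiv u_d\pmod d$ for each of the seven divisors $d>1$ of $pqr$.

Let $\ell\in\{\ell_1,\ell_2,\ell_3\}$. By our hypothesis none of the fractions
$$\lambda_1=c_{\ell,q}/c_{p,q},\qquad\lambda_2=c_{\ell,r}/c_{p,r},\qquad\lambda_3=c_{\ell,r}/c_{q,r}$$
is congruent to $0$ or $1$ modulo $\ell$. Consider the $u_d$ as linear forms in $u_p,u_q,u_r$ modulo $\ell$. We have $u_{pq}\equiv\lambda_1u_p+(1-\lambda_1)u_q$, and likewise each of $u_{pr}$ and $u_{qr}$ involves exactly two variables. In $u_{pqr}$ the variables $u_p$ and $u_q$ have the nonzero coefficients $\lambda_1\lambda_2$ and $(1-\lambda_1)\lambda_3$, and $\lambda_1\lambda_2\not\equiv\lambda_1$. So the seven forms are distinct. As $\ell>\binom72$, they take distinct values at some point.

Put $M=\ell_1\ell_2\ell_3$ and $m=Mpqr$. By the Chinese remainder theorem we can choose $u_p,u_q,u_r\ll M$ so that the seven values $u_d$ are distinct modulo each $\ell_i$. Then $|u_d|\ll Md/p$, and in particular $|u_d|<d/4$. Choose $u$ congruent to $u_{pqr}$ modulo $pqr$ and to $u_{pq},u_{pr},u_{qr}$ modulo $\ell_1,\ell_2,\ell_3$, respectively.

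We apply Lemma \ref{L set} to $U=\{u\}$, writing the divisors of $m$ as $de$ with $d\mid pqr$ and $e\mid M$. The divisors $p,q,r,pqr$ contribute $\gg p^2qr/M^4$ to the product. The divisors $pq$ and $pq\ell_1$ together contribute $\theta_{pq}(u)/\theta_{pq\ell_1}(u)=\ell_1\ge1$, and the pairs $pr,pr\ell_2$ and $qr,qr\ell_3$ behave in the same way. For every other divisor either $d=1$ or $e\nmid u-u_d$, and in both cases $1/(2M)\le\theta_{de}(u)\le1$. At most $32$ of these have $\mu(de)=1$. Therefore
$$A_n\gg\frac1{Mpqr}\cdot\frac{p^2qr}{M^{36}}=\frac p{M^{37}}>\ell_3,$$
since $M<\ell_3^3$ and $p>\ell_3^{120}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T linked}]
By Ramsey's theorem there is a number $\rho$ such that every colouring of the triples of a $\rho$-element set with two colours has a monochromatic subset of six elements. Put $\omega_0=119\rho$ and let $P=\ell_1<\ell_2<\ldots<\ell_{\omega_0}$ be the linked primes. If $\ell_{i+7}\le\ell_i^{4/3}$ for some $i$, we apply Lemma \ref{L cluster}. Otherwise $\ell_{i+119}>\ell_i^{120}$ for all $i$, because $(4/3)^{17}>120$. So there are $\rho$ separated linked primes. Among them there are six whose triples are all coherent or all not coherent, and Lemma \ref{L coherent} or Lemma \ref{L incoherent} gives $A_n\gg P$.
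\end{proof}

\end{document}
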